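# Positive mixed curvature in every dimension allowed by Frankel's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toponogov asked whether a totally geodesic foliation of dimension $p$ and codimension $n$ on a closed manifold with positive mixed sectional curvature must satisfy the Ferus–Adams bound $p<\rho(n)\le 2\log_2 n+2$. Bazaikin recently found counterexamples with $p=1$. We construct closed examples for every pair $1\le p<n$, with round spheres as leaves. This determines all possible dimensions for foliations by compact leaves: the only restriction is Frankel's inequality $p<n$. For arbitrary leaves we prove $p\le 2n-3$, so the largest possible leaf dimension grows linearly with $n$. We also solve Bazaikin's quantitative Toponogov problem, with the optimal constant.

## 1. Introduction

Let $\mathcal F$ be a smooth totally geodesic foliation of dimension $p\ge1$ and codimension $n\ge1$ on a Riemannian manifold $(M,g)$. A plane is *mixed* if it is spanned by a vector tangent to a leaf and a vector normal to it. We write $K_{\rm mix}$ for the sectional curvature of mixed planes. The problem is to find the pairs $(p,n)$ that occur when $M$ is closed and $K_{\rm mix}>0$.

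### Previous results

Let $\rho(n)-1$ be the maximal number of pointwise independent vector fields on $S^{n-1}$. By Adams [1], $\rho(n)\le 2\log_2n+2$, and $\rho(n)=1$ for odd $n$.

* Ferus [7] proved that $p<\rho(n)$ if $K_{\rm mix}$ is a positive constant along a complete leaf. The same bound holds if $K_{\rm mix}>0$ and the metric is bundle-like. This is the setting of Weinstein's fat bundles [15]; see [2, §2]. Rovenskii proved the bound under a joint condition on the pinching of $K_{\rm mix}$ and on the conullity tensor [12, 13].
* Toponogov asked whether $p<\rho(n)$ follows from $K_{\rm mix}>0$ alone when $M$ is closed; see [12, 13, 14].
* If the leaves are compact, Frankel's argument [8] gives the much weaker bound $p<n$; see [13].
* Bazaikin [2] constructed closed examples with $p=1$ and any odd $n\ge3$, following local examples of Rovenskii. He left open whether there are counterexamples with $p\ge2$.

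Bazaikin's examples exceed the Ferus–Adams bound by one. To our knowledge, all previously known closed examples with $p\ge2$ satisfy that bound. In particular, a logarithmic bound on $p$ remained possible, and equality $p=n-1$ in Frankel's bound was known only for $n=2,4,8$.

### New results

Write $T^1S^{p+1}$ for the unit tangent bundle of $S^{p+1}$.

**Theorem A.** *Let $1\le p<n$, and let $N$ be any closed manifold of dimension $n-p-1$, possibly a point. Then $M=T^1S^{p+1}\times N$ has a smooth Riemannian metric for which the fibers of*
$$S^p\longrightarrow M\longrightarrow S^{p+1}\times N$$
*are totally geodesic round spheres and $K_{\rm mix}>0$.*

Together with Frankel's bound, this gives the complete answer for compact leaves.

**Corollary.** *A closed Riemannian manifold with a totally geodesic foliation by compact leaves of dimension $p$ and codimension $n$, and with $K_{\rm mix}>0$, exists if and only if $p<n$.*

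For example, $S^3$ and $S^7$ are parallelizable. Hence the product foliations of $S^2\times S^3$ by $2$-spheres and of $S^6\times S^7$ by $6$-spheres are totally geodesic with $K_{\rm mix}>0$ for suitable metrics. In both cases the Ferus–Adams bound would force $p=0$. We make no claim about the curvature of planes that are not mixed.

Frankel's argument uses compactness of the leaves, which Toponogov did not assume. Our second result is a linear bound without that assumption.

**Theorem B.** *Let $\mathcal F$ be any totally geodesic foliation of a closed manifold with $K_{\rm mix}>0$. Then $p\le 2n-3$. If some leaf has nonnegative sectional curvature, then $p\le n-1$.*

So for $n\ge2$, the largest leaf dimension in Toponogov's original setting lies between $n-1$ and $2n-3$. We do not know whether $p\ge n$ can occur with noncompact leaves.

The last result says when the Ferus–Adams bound does survive. For $X$ tangent to a leaf, let $S_X$ be the symmetric part of the conullity operator, defined in Section 2. The metric is bundle-like exactly when $S=0$. For a leaf $L$, put
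$$\mu=\inf K_{\rm mix},\qquad \sigma=\sup_{|X|=1}\|S_X\|_{\rm op}^2,\qquad \sigma_{\rm HS}=\sup_{|X|=1}\|S_X\|_{\rm HS}^2,$$
with all extrema taken along $L$.

**Theorem C.** *If $L$ is complete and either $\sigma<\mu$ or $\sigma_{\rm HS}<2\mu$, then $p<\rho(n)$.*

Bazaikin [2, Problem 7.1] asked whether there is a universal $c_*>0$ such that $\sigma<c_*\mu$ on a closed manifold implies $p<\rho(n)$, and what the best constant is. His counterexamples include ones with $\sigma=\mu$ and $\sigma_{\rm HS}=2\mu$ [2, §6.2]. Theorem C therefore shows that the optimal constant is $c_*=1$, or $2$ for the Hilbert–Schmidt norm.

### Method

The natural metric on $T^1S^{p+1}\times N$ has $K_{\rm mix}\ge0$. For each leaf direction, the mixed curvature vanishes on a subspace of codimension two in the normal space. We shrink the normal metric and then perturb it. The first variation of curvature vanishes on the flat mixed planes, and the second variation leads to a matrix-valued differential inequality on a sphere. The main new ingredient is the solution of this inequality, Proposition 3.1.

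The cross term in our perturbation generalizes the coupling used in [2]. Higher-order perturbation near flat planes is used in the work on Hopf's product problem [3, 4]. The oscillatory integral in Section 3 is the basic device of convex integration [9].

## 2. Preliminaries

The facts in this section are standard; see [5, 12]. Call $\mathcal V=T\mathcal F$ vertical and $\mathcal H=\mathcal V^\perp$ horizontal.

A horizontal field $U$ is *basic* if $[X,U]$ is vertical for every vertical field $X$. Along a leaf, basic fields are the parallel sections of the flat Bott connection. On the universal cover of a leaf they form an $n$-dimensional space, and a nonzero one vanishes nowhere.

The local flow of a basic field $U$ maps leaves to leaves. For vertical $X,Y$ we have $(\mathcal L_Ug)(X,Y)=-2g(U,\nabla_XY)$. Thus **the leaves are totally geodesic if and only if these flows restrict to local isometries between leaves.** Assume this from now on. Then basic fields are Jacobi fields along leaf geodesics.

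The conullity operator $B_X:\mathcal H\to\mathcal H$ is $B_XU=(\nabla_UX)^{\mathcal H}$. For basic $U$ it satisfies $B_XU=\nabla_XU$. Write $B_X=S_X+A_X$ with $S_X$ symmetric and $A_X$ skew, and set
$$\Omega(U,V)=[U,V]^{\mathcal V},\qquad \mathcal K(X,U)=g(R(U,X)X,U).$$
Both are tensors, and $\mathcal K(X,U)$ is the mixed curvature when $X$ and $U$ are unit vectors.

Let a prime denote differentiation along a unit-speed leaf geodesic with velocity $X$. For basic $U,V$,
$$g(U,V)'=2g(S_XU,V),\qquad g(\Omega(U,V),X)=-2g(A_XU,V).\tag{2.1}$$
The Jacobi equation gives
$$\mathcal K(X,U)=|B_XU|^2-\tfrac12\,(|U|^2)''.\tag{2.2}$$

**Lemma 2.1.** *For basic $U,V$, the field $\Omega(U,V)$ is a Killing field on each leaf. In particular, $g(A_XU,V)$ is constant along each leaf geodesic.*

*Proof.* The fields $U$ and $V$ preserve the foliation and the leaf metrics, so $[U,V]$ does too. Its horizontal part is basic and therefore has the same property. Hence so does its vertical part. The last assertion follows from (2.1), since a Killing field has constant inner product with the velocity of a geodesic. ∎

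## 3. A matrix-valued concavity inequality

No function on a closed manifold is strictly concave everywhere. Nevertheless, a function with values in symmetric matrices can be strictly concave everywhere on a moving hyperplane. In this section $S^d$ is the unit sphere.

**Proposition 3.1.** *For all $d,m\ge1$ there are smooth maps*
$$\phi:S^d\to\mathbb R^m,\qquad \Theta:S^d\to \operatorname{Sym}(\mathbb R^m)$$
*and a constant $c>0$ such that*
$$\operatorname{Hess}_x\langle\Theta W,W\rangle(X,X)\le\langle\phi(x),W\rangle^2-c|W|^2\tag{3.1}$$
*for every $x\in S^d$, every unit $X\in T_xS^d$ and every fixed $W\in\mathbb R^m$.*

We will use the following fact twice.

$(*)$ *Let $\alpha$ and $\beta\ge0$ be continuous functions on a compact space, with $\alpha<0$ wherever $\beta=0$. Then $\alpha<a\beta$ everywhere for all large $a$.*

Indeed, the open sets $\{\alpha<a\beta\}$ increase with $a$ and cover the space.

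Call a compact set $C\subset S^d$ *good* if some $w\in C^\infty(S^d)$ has negative definite Hessian at every point of $C$. Compact subsets of good sets are good. So are sufficiently small compact neighborhoods of good sets.

For $z\in S^d$, put $\ell_z(x)=\langle x,z\rangle-\frac12$. Then
$$\operatorname{Hess}\ell_z=-(\ell_z+\tfrac12)\,g_{S^d},$$
so the cap $\{\ell_z\ge0\}$ is good.

**Lemma 3.2.** *If $C$ is good, then so is $C\cup\{\ell_z=0\}$.*

*Proof.* Write $\ell=\ell_z$. Let $\operatorname{Hess}w$ be negative definite on an open set $O\supset C$. Choose a smooth function $\zeta$ that vanishes near $C$ and equals $1$ outside $O$. For constants $a,b>0$, put
$$\widetilde w=w+\zeta^2(a\ell-b\ell^2).$$
Near $C$ we have $\widetilde w=w$. Let $X$ be any unit tangent vector of $S^d$ at a point where $\ell=0$. Then
$$
\begin{aligned}
\operatorname{Hess}\widetilde w(X,X)
&=\operatorname{Hess}w(X,X)-\tfrac a2\zeta^2+4a\zeta\,(X\zeta)(X\ell)-2b\zeta^2(X\ell)^2\\
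&\le\operatorname{Hess}w(X,X)-\tfrac a2\zeta^2+\tfrac{2a^2}{b}(X\zeta)^2 .
\end{aligned}
$$
By $(*)$ we can fix $a$ so that the sum of the first two terms is negative on the compact set of all such $X$. For large $b$ the whole expression is then negative. ∎

**Lemma 3.3.** *There is a smooth function $f:S^d\to\mathbb R$ all of whose level sets are good.*

*Proof.* Choose finitely many caps $D_i=\{\ell_i\ge0\}$, $1\le i\le r$, that cover $S^d$. By repeated use of Lemma 3.2, the set $D_i\cup\bigcup_j\{\ell_j=0\}$ is good for each $i$. Hence there is $\delta>0$ such that $D_i\cup\Sigma$ is good for each $i$, where
$$\Sigma=\bigcup_{j=1}^r\{|\ell_j|\le\delta\}.$$

Choose a smooth $\eta:\mathbb R\to\mathbb R$ equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. Set
$$f=\sum_{i=1}^r2^i\,\eta(\ell_i).$$
For $x\notin\Sigma$ we have $f(x)=\sum_{i:\,x\in D_i}2^i$. By uniqueness of binary expansions, this value determines the nonempty set $\{i:x\in D_i\}$. So all points of a given level set that lie outside $\Sigma$ belong to a common cap $D_i$. The level set is therefore contained in a good set $D_i\cup\Sigma$. ∎

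*Proof of Proposition 3.1.* Take $f$ from Lemma 3.3. By compactness, there are finitely many open intervals $I_j$ covering $f(S^d)$, and functions $w_j\in C^\infty(S^d)$, such that $\operatorname{Hess}w_j$ is negative definite on $f^{-1}(I_j)$. Choose nonnegative $\chi_j\in C_c^\infty(I_j)$ with $\sum_j\chi_j=1$ on $f(S^d)$. Then
$$\sum_j\chi_j(f)\operatorname{Hess}w_j\quad\text{is negative definite on all of }S^d.\tag{3.2}$$

The form (3.2) is not the Hessian of $\sum_j\chi_j(f)w_j$, because the derivatives of the cutoffs are missing. We now replace the cutoffs by matrix-valued ones whose first two derivatives vanish, as quadratic forms, on a moving hyperplane.

Let
$$\gamma(s)=\sqrt2\,(\cos s,\cos2s,\dots,\cos ms)\in\mathbb R^m.$$
The periodic matrix function $\gamma\gamma^{\mathsf T}$ has mean value $I$. For $\lambda>0$ define
$$P_j(s)=\int_{-\infty}^s\chi_j'(\tau)\,\gamma(\lambda\tau)\gamma(\lambda\tau)^{\mathsf T}\,d\tau .$$
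Since $\gamma\gamma^{\mathsf T}-I$ has a bounded primitive, integration by parts gives $P_j(s)=\chi_j(s)I+O(1/\lambda)$, uniformly in $s$. By (3.2) we can fix $\lambda$ so large that
$$\sum_j\langle P_j(f)W,W\rangle\operatorname{Hess}w_j\quad\text{is negative definite for every unit }W.\tag{3.3}$$

Put
$$\phi_0=\gamma(\lambda f),\qquad\Theta=\sum_jw_j\,P_j(f).$$
Fix a unit vector $W$, and let $q_j(s)=\langle P_j(s)W,W\rangle$. Then
$$q_j'(s)=\chi_j'(s)\,\langle\gamma(\lambda s),W\rangle^2.$$
Suppose $\langle\phi_0(x),W\rangle=0$. Because of the square, both $q_j'$ and $q_j''$ vanish at $s=f(x)$. Therefore
$$\operatorname{Hess}_x\langle\Theta W,W\rangle=\sum_jq_j(f(x))\operatorname{Hess}_xw_j,$$
which is negative definite by (3.3).

Now apply $(*)$ on the compact set of triples $(x,X,W)$ with $|X|=|W|=1$. It gives $a>0$ such that
$$\operatorname{Hess}_x\langle\Theta W,W\rangle(X,X)<a\,\langle\phi_0(x),W\rangle^2$$
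for all these triples. Set $\phi=\sqrt a\,\phi_0$. Compactness and homogeneity in $W$ give (3.1). ∎

## 4. Proof of Theorem A

### 4.1. Metrics with totally geodesic fibers

Embed $N$ in some $\mathbb R^l$, and put $m=p+2+l$. In this section $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean product and norm on $\mathbb R^m=\mathbb R^{p+2}\oplus\mathbb R^l$. Write
$$M=\{(b,x,y)\in S^{p+1}\times S^{p+1}\times N:\ \langle b,x\rangle=0\},$$
with projection $(b,x,y)\mapsto(b,y)$. The fiber over $(b,y)$ is the great sphere $S^{p+1}\cap b^\perp$. The tangent space of the base at $(b,y)$ is the $n$-dimensional space
$$E=b^\perp\oplus T_yN\subset\mathbb R^m .$$

Vertical vectors have the form $(0,X,0)$ with $X\perp b,x$. Note that $x$ and $X$ are also vectors of $E$. Define the horizontal lift of $U=(U_1,U_2)\in E$ to be
$$(U_1,\,-\langle U_1,x\rangle b,\,U_2).$$
This is the Levi-Civita connection of $S^{p+1}$, extended trivially over $N$. We use it to identify $\mathcal H$ with $E$. Along a fiber, the basic fields are then the constant vectors of $E$.

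To compute $\Omega$, extend $U_1$ to the field $b'\mapsto U_1-\langle U_1,b'\rangle b'$ on $S^{p+1}$. Its lift to $T^1S^{p+1}$ is
$$(b',x')\longmapsto\big(U_1-\langle U_1,b'\rangle b',\ -\langle U_1,x'\rangle b'\big).$$
Taking the bracket of two such fields at $(b,x)$ gives
$$\Omega(U,V)=\langle U,x\rangle V_1-\langle V,x\rangle U_1.\tag{4.1}$$

Let $t>0$ be a constant. Let $h$ be a positive definite symmetric endomorphism of $E$ depending smoothly on $(b,x,y)\in M$. Define $g$ by requiring that $\mathcal V\perp\mathcal H$, that the fibers have their unit round metrics, and that
$$g(U,V)=t^{-1}\langle hU,V\rangle\qquad(U,V\in E).$$
Horizontal transport is an isometry between fibers. By Section 2, the fibers are totally geodesic for every choice of $t$ and $h$.

Fix a unit-speed great circle $x(s)$ in a fiber, and put $X=x'$, so that $X'=-x$. The plane $\Pi=\operatorname{span}(x,X)\subset E$ does not depend on $s$. Neither does the skew endomorphism $J$ of $E$ given by
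$$Jx=X,\qquad JX=-x,\qquad J|_{\Pi^\perp}=0 .$$
By (4.1), $g(\Omega(U,V),X)=\langle JU,V\rangle$. Equations (2.1) then give $B_X=\frac12h^{-1}(h'-tJ)$, and (2.2) becomes
$$4t\,\mathcal K(X,U)=\big\langle h^{-1}(h'-tJ)U,\,(h'-tJ)U\big\rangle-2\langle h''U,U\rangle.\tag{4.2}$$
For $h=I$ this is nonnegative and vanishes exactly on $\Pi^\perp$.

### 4.2. The perturbation

Take $\phi,\Theta,c$ from Proposition 3.1, with $d=p+1$ and the above $m$. Define symmetric endomorphisms $u,v$ of $E$ by
$$\langle uU,U\rangle=2\langle x,U\rangle\langle\phi(x),U\rangle,\qquad
\langle vU,U\rangle=2\langle\Theta(x)U,U\rangle-\langle\phi(x),U\rangle^2 .$$
They are smooth and globally defined on $M$. Set
$$h=I+\varepsilon u+\frac{\varepsilon^2}{t}\,v.\tag{4.3}$$
We will first fix $t$ large and then take $\varepsilon>0$ small.

Every $U\in E$ can be written uniquely as
$$U=W+\varepsilon e,\qquad W\in E\cap\Pi^\perp,\quad e\in\Pi .$$
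Along the great circle, put
$$a(s)=\langle\phi(x(s)),W\rangle,\qquad\theta(s)=\langle\Theta(x(s))W,W\rangle,\qquad\psi(s)=u(s)W .$$
Since $W\perp x(s)$ for all $s$, we have
$$\psi=ax,\qquad\psi'=a'x+aX,\qquad\psi''=(a''-a)x+2a'X.\tag{4.4}$$
All three vectors lie in $\Pi$. In particular, $\langle u''W,W\rangle=\langle\psi'',W\rangle=0$. Since also $JW=0$, for $|W|^2+|e|^2=1$ we obtain
$$(h'-tJ)U=\varepsilon(\psi'-tJe)+O(\varepsilon^2),$$
$$\langle h''U,U\rangle=\varepsilon^2\Big(2\langle\psi'',e\rangle+\frac1t\langle v''W,W\rangle\Big)+O(\varepsilon^3).$$
Substituting in (4.2) and using $h^{-1}=I+O(\varepsilon)$ gives
$$4t\,\mathcal K(X,W+\varepsilon e)=\varepsilon^2Q(W,e)+O(\varepsilon^3),\tag{4.5}$$
where
$$Q(W,e)=|\psi'-tJe|^2-4\langle\psi'',e\rangle-\frac2t\langle v''W,W\rangle .$$

For fixed $t$, the error in (4.5) is uniform over the set
$$\mathcal C=\{(b,x,y,X,W,e):\ |X|=1,\ |W|^2+|e|^2=1\}.$$
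This is because $\mathcal C$ is compact and independent of $\varepsilon$, and $u,v$ are fixed smooth tensors.

### 4.3. Positivity

The map $J$ is a skew isometry of $\Pi$. Completing the square therefore gives
$$|\psi'-tJe|^2-4\langle\psi'',e\rangle
=\Big|\psi'-tJe+\frac2tJ\psi''\Big|^2+\frac4t\langle J\psi',\psi''\rangle-\frac4{t^2}|\psi''|^2 .$$
By (4.4) and the definition of $v$,
$$\langle J\psi',\psi''\rangle=a^2+2a'^2-aa'',\qquad
\langle v''W,W\rangle=2\theta''-2a'^2-2aa''.$$
The terms containing $aa''$ cancel in $Q$, leaving
$$Q(W,e)=\Big|\psi'-tJe+\frac2tJ\psi''\Big|^2+\frac4t\big(a^2-\theta''+3a'^2\big)-\frac4{t^2}|\psi''|^2.\tag{4.6}$$

The curve $x(s)$ is a geodesic of $S^{p+1}$, so (3.1) says that
$$a^2-\theta''\ge c|W|^2 .$$
By (4.4), $|\psi''|^2\le C|W|^2$, where $C$ depends only on $\phi$. Fix $t>C/c$. Then
$$Q(W,e)\ge\frac4t\Big(c-\frac Ct\Big)|W|^2>0\quad\text{if }W\ne0,\qquad Q(0,e)=t^2|e|^2 .$$
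Thus $Q$ has a positive minimum on $\mathcal C$.

For all sufficiently small $\varepsilon>0$, the endomorphism $h$ is positive definite, and (4.5) is positive on all of $\mathcal C$. Every nonzero horizontal vector is a multiple of some $W+\varepsilon e$ with $|W|^2+|e|^2=1$. Hence $K_{\rm mix}>0$. ∎

## 5. Proof of Theorem B

Throughout this section, $M$ is closed and $K_{\rm mix}\ge\mu>0$. The leaves are complete and have bounded curvature, and the tensor $B$ is bounded. Norms of tangent vectors now refer to $g$.

### 5.1. Volumes spanned by basic fields

**Lemma 5.1.** *Let $U_1,\dots,U_k$ be independent basic fields on the universal cover of a leaf. Let $P$ be their span, and let $F=\log|U_1\wedge\dots\wedge U_k|$. Suppose $X$ is a unit vertical vector such that $B_XP\subset P$ and $B_X|_P$ is symmetric. Then*
$$\operatorname{Hess}F(X,X)\le-k\mu .$$
*Such an $X$ exists at every point if $p>k(n-k)+\binom k2$.*

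*Proof.* A constant linear change of the $U_i$ adds a constant to $F$. So we may assume that they are orthonormal at the given point. If $\Gamma$ is their Gram matrix, then $F=\frac12\log\det\Gamma$. At the given point, (2.1) and (2.2) yield
$$F''=\tfrac12\operatorname{tr}\Gamma''-\tfrac12\operatorname{tr}(\Gamma'^2)
=\sum_i\big(|B_XU_i|^2-\mathcal K(X,U_i)\big)-2\sum_i|B_XU_i|^2\le-k\mu .$$
The conditions on $X$ amount to $k(n-k)+\binom k2$ homogeneous linear equations. ∎

Suppose $p\ge n$, and take $k=1$. Then $F=\log|U|$ has, at every point, a unit direction in which its Hessian is at most $-\mu$. This is impossible on a compact leaf with trivial holonomy, where $F$ attains a minimum. Leaves with trivial holonomy always exist [6], so this recovers the bound $p<n$ used in the Corollary.

It is also impossible on a leaf of nonnegative sectional curvature. Let $r$ be the distance from a point of the universal cover, and let $0<2\eta<\mu$. Since $F$ is Lipschitz, $F+\eta r^2$ attains a minimum. By comparison geometry, $r^2-s^2$ is concave along any geodesic with arclength parameter $s$. Hence $\operatorname{Hess}F\ge-2\eta\,g$ at the minimum, a contradiction. This proves the second assertion of Theorem B.

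**Lemma 5.2.** *The map $\Omega:\Lambda^2\mathcal H\to\mathcal V$ is onto at every point. In particular, $n\ge2$.*

*Proof.* Otherwise (2.1) gives a unit $X$ with $A_X=0$. By Lemma 2.1, $B_X$ is then symmetric along the whole geodesic determined by $X$. Lemma 5.1 with $k=n$ gives $F''\le-n\mu$ along this geodesic. But $F'=\operatorname{tr}B_X$ is bounded. ∎

### 5.2. Two basic fields whose area stays bounded below

The next proposition replaces compactness of the leaves.

**Proposition 5.3.** *On the universal cover of some leaf there are basic fields $U,V$ with $\inf|U\wedge V|>0$.*

*Proof.* Fix the universal cover $\widetilde L$ of a leaf and a point $o\in\widetilde L$. Let $G$ be the identity component of the isometry group of $\widetilde L$. Identify its Lie algebra $\mathfrak g$, as a vector space, with the Killing fields on $\widetilde L$, and give it the norm
$$\|Z\|^2=|Z(o)|^2+|\nabla Z(o)|^2 .$$

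Let $\mathcal P$ be the space of isometric immersions $\iota:\widetilde L\to M$ tangent to $\mathcal F$. Each $\iota\in\mathcal P$ is the universal covering of a leaf. These maps satisfy $\nabla d\iota=0$, so by Arzelà–Ascoli $\mathcal P$ is compact in the $C^\infty_{\rm loc}$ topology. The group $G$ acts continuously on $\mathcal P$ by precomposition.

Let $E_\iota\cong\mathcal H_{\iota(o)}$ be the space of basic fields along $\iota$. By Lemma 2.1, $\Omega$ defines a linear map $\Omega_\iota:\Lambda^2E_\iota\to\mathfrak g$. By Lemma 5.2, the Killing fields in its image span every tangent space of $\widetilde L$. In particular, $G$ is transitive.

We have
$$\nabla_X(\Omega(U,V))=(\nabla_X\Omega)(U,V)+\Omega(B_XU,V)+\Omega(U,B_XV).$$
So the $1$-jet of $\Omega(U,V)$ along a leaf is obtained from $U\wedge V$ by applying a tensor on the compact manifold $M$. Hence there is a constant $C$ such that
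$$\|\operatorname{Ad}_{\tau^{-1}}\Omega_\iota(U,V)\|\le C\,|U\wedge V|(\tau o)\qquad(\tau\in G,\ U,V\in E_\iota).\tag{5.1}$$
It therefore suffices to find $\iota,U,V$ and a transitive subgroup $G'\subset G$ such that the orbit $\operatorname{Ad}_{G'}\Omega_\iota(U,V)$ stays away from $0$.

*Case 1: $\mathfrak g$ has no noncompact simple quotient.* Then $\mathfrak g/\operatorname{rad}\mathfrak g$ is compact. Any simple subalgebra of $\mathfrak g$ embeds in this quotient, and so is compact.

Fix any $\iota$, and let $\mathfrak g'$ be the subalgebra generated by the image of $\Omega_\iota$. All orbits of the corresponding connected subgroup $G'$ are open, so $G'$ is transitive. Dividing by a maximal proper ideal gives a surjection $\pi:\mathfrak g'\to\mathfrak s$, where $\mathfrak s$ is $\mathbb R$ or simple. If $\mathfrak s$ is simple, it embeds in $\mathfrak g'$ by Levi's theorem, and is therefore compact.

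In either case $G'$ preserves an inner product on $\mathfrak s$. The elements $\Omega_\iota(U,V)$ generate $\mathfrak g'$, so one of them has nonzero image under $\pi$. Its orbit stays away from $0$.

*Case 2: there is a surjection $\pi:\mathfrak g\to\mathfrak s$ with $\mathfrak s$ simple and noncompact.* Let $\kappa$ be the Killing form of $\mathfrak s$. The isotropy group $G_o$ is compact, so there is a Cartan decomposition $\mathfrak s=\mathfrak k\oplus\mathfrak p$ with $\pi(\mathfrak g_o)\subset\mathfrak k$. Choose $0\ne H\in\mathfrak p$ and a lift $\widehat H\in\mathfrak g$, and put $\tau=\exp\widehat H$.

The homeomorphism $\iota\mapsto\iota\circ\tau$ of $\mathcal P$ has an invariant probability measure. It is covered by the continuous invertible linear cocycle $U\mapsto U\circ\tau$ on the bundle with fibers $E_\iota$. The two-sided Oseledets theorem [11] gives a point $\iota$ and a basis $U_1,\dots,U_n$ of $E_\iota$ such that
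$$\log|U_i|(\tau^jo)=\lambda_ij+o(|j|)\qquad(j\to\pm\infty)$$
for some real numbers $\lambda_i$.

We have $\operatorname{im}\Omega_\iota+\mathfrak g_o=\mathfrak g$, while $\kappa(H,\mathfrak k)=0$ and $\kappa(H,H)>0$. Hence some $Y=\pi\Omega_\iota(U_i,U_k)$ satisfies $\kappa(H,Y)\ne0$. By (5.1), in any norm on $\mathfrak s$,
$$\|e^{-j\operatorname{ad}H}Y\|\le e^{(\lambda_i+\lambda_k)j+o(|j|)}\qquad(j\to\pm\infty).$$
The operator $\operatorname{ad}H$ is diagonalizable over $\mathbb R$, so this two-sided estimate forces
$$[H,Y]=-(\lambda_i+\lambda_k)Y.$$
Since $\kappa(H,[H,Y])=0$ and $\kappa(H,Y)\neq0$, it follows that $[H,Y]=0$.

If $\operatorname{ad}Y$ were nilpotent, its product with the commuting operator $\operatorname{ad}H$ would be nilpotent too. That would give $\kappa(H,Y)=0$. So $\operatorname{ad}Y$ has positive spectral radius. The spectral radius is invariant under conjugation, so the $G$-orbit of $Y$ stays away from $0$. The same then holds for the orbit of $\Omega_\iota(U_i,U_k)$. ∎

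### 5.3. Conclusion

Take $U,V$ from Proposition 5.3. The function $F=\log|U\wedge V|$ is bounded below on a complete manifold of bounded sectional curvature. By Omori's maximum principle [10], for every $\eta>0$ there is a point where $\operatorname{Hess}F>-\eta\,g$. Lemma 5.1 with $k=2$ now gives
$$p\le2(n-2)+1=2n-3 .$$
This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

We claim that $A_X$ is invertible for every unit vector $X$ tangent to $L$.

Suppose instead that $A_XU=0$ with $U\ne0$. Extend $U$ as a basic field along the complete leaf geodesic determined by $X$. By Lemma 2.1, $A_XU=0$ along the entire geodesic, so $B_XU=S_XU$ there.

Put $F=\log|U|$ and $\xi=U/|U|$. Write $S_X\xi=\alpha\xi+\nu$ with $\nu\perp\xi$. Then $F'=\alpha$, which is bounded by hypothesis. On the other hand, (2.2) gives
$$F''=|S_X\xi|^2-\mathcal K(X,\xi)-2\alpha^2=|\nu|^2-\alpha^2-\mathcal K(X,\xi).$$
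Clearly $|\nu|^2\le\|S_X\|_{\rm op}^2$. Since $S_X$ is symmetric, we also have $2|\nu|^2\le\|S_X\|_{\rm HS}^2$. Therefore
$$F''\le\min\{\sigma,\tfrac12\sigma_{\rm HS}\}-\mu<0$$
on all of $\mathbb R$. This contradicts the boundedness of $F'$ and proves the claim.

Now let $X_1,\dots,X_p$ be a basis of a tangent space of $L$. The operators $A_{X_i}$ are skew, so the maps $U\mapsto A_{X_i}U$ are tangent vector fields on the unit sphere $S^{n-1}$ of the normal space. By the claim they are pointwise independent. Hence $p\le\rho(n)-1$. ∎
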